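# Exact change in the adiabatic invariants in a multichannel nonlinear Landau-Zener problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field Landau-Zener problem for a molecular condensate coupled to any number $n$ of bosonic or fermionic atom-pair channels with different energies. First, we show that the motion conserves $2^n$ transfer matrices of an auxiliary linear equation. Then, evaluating these matrices long before and long after the resonance, we obtain all final actions and phases in closed form, for every initial state and every sweep rate. For the two-mode model started from atoms, the change in the action is exactly $\ln(2-e^{-\pi\lambda/2})/(\pi\lambda)$, where $\lambda$ is the Landau-Zener parameter. We prove that the corresponding molecular yield is the sharp upper limit for every multichannel Bose system. We also obtain a separatrix-crossing law for $n$ channels with an exponentially small remainder.

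## 1. Introduction

The actions of a slowly driven Hamiltonian system are nearly constant unless the trajectory meets a separatrix of the frozen system [1]. At such a crossing they jump by an amount that depends on the phase of the motion. For one degree of freedom, the leading term of the jump is given by separatrix crossing theory [2]. This theory is asymptotic in the driving rate, and it does not apply to small initial actions.

Both limitations matter when ultracold atoms are converted into molecules by a linear sweep through a resonance. For the two-mode model of this process, the jump at finite action was studied in Ref. [3]. Itin and Törmä [4] treated small actions through the second Painlevé equation and found the slow-sweep value $\ln2/(\pi\lambda)$ for the all-atomic initial state. For the same state, Sokhoyan *et al.* [5] proposed a formula for all $\lambda$. It rests on a variational approximation with numerically adjusted constants (see also Ref. [6]), and its quoted accuracy is $10^{-4}$.

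The subject has since advanced in three directions. First, the quantum problem turned out to be integrable. Its transition probabilities between number states are known [7], also for many reaction channels [8], and their limit of large particle number gives the two-mode yield in closed form. Second, the classical problem with one channel is of the fourth Painlevé type. The asymptotics of Kitaev and Kapaev [9] apply to it, and Gamayun and Lisovyy [10] turned them into explicit connection formulas in a study of vortex filaments. Third, Sinitsyn [12], continuing Ref. [11], recently found connection formulas for $n$ coupled second Painlevé equations, which model the neighbourhood of a critical point in a slow passage.

To our knowledge, none of these works solves the full mean-field problem with several coherently populated channels. This problem has $n+1$ degrees of freedom and no small parameter, and its outcome depends on all the relative phases.

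In the present paper we solve it. We first define the incoming and outgoing actions and phases. Next, we construct conserved matrices and calculate them at $t\to\pm\infty$, controlling all remainders. Equating the two limits gives the main result, Eqs. (27)-(29). Finally, we derive its consequences and compare it with the works above. The only special-function results taken from the literature are standard properties of the gamma, parabolic cylinder and Kummer functions.

## 2. The model and its integrals of motion

Let $b$ be the molecular amplitude. Channel $j$ has energy $\varepsilon_j$, a complex pair amplitude $S_j$ and a real population variable $K_j$. The Hamiltonian is the mean-field version of that in Refs. [7,8]:

$$H=t|b|^2+\sum_{j=1}^n\left(\varepsilon_jK_j+b^*S_j+bS_j^*\right).\tag{1}$$

All channels have the same coupling. Time is measured in units of (sweep rate)$^{-1/2}$ and populations in units of (sweep rate)/(coupling)$^2$, so a slow sweep means large populations. The equations of motion are

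$$i\dot b=tb+\sum_jS_j,\qquad i\dot S_j=\varepsilon_jS_j+2\eta K_jb,\qquad \dot K_j=-2\,\mathrm{Im}(b^*S_j).\tag{2}$$

For bosons $\eta=+1$. In this case $S_j=a_j\tilde a_j$ and $K_j=(|a_j|^2+|\tilde a_j|^2)/2\ge|S_j|$, where $a_j,\tilde a_j$ are the two atomic amplitudes, which may coincide. For fermions $\eta=-1$, and $K_j,S_j$ are the components of a pseudospin. Channels of equal energy can be merged by adding their $K_j$ and $S_j$, so we take $\varepsilon_1<\dots<\varepsilon_n$.

We write $\nu=|b|^2$ and $\mathcal K=\sum_jK_j$. Equations (2) conserve

$$N=\nu+\mathcal K,\qquad k_j=\left(K_j^2-\eta|S_j|^2\right)^{1/2}.\tag{3}$$

Hence every solution is bounded and exists for all $t$.

The two-mode problem of Ref. [5] reads

$$i\frac{da'}{dt'}=U_0b'a'^*,\qquad i\frac{db'}{dt'}=\frac{U_0}{2}a'^2+2\delta_0t'b',\qquad |a'|^2+2|b'|^2=1,\tag{4}$$

with $\lambda=U_0^2/\delta_0$. The substitution $t=\sqrt{2\delta_0}\,t'$, $b=\sqrt{\lambda/2}\,b'$, $S_1=\lambda a'^2/4$, $K_1=|S_1|$ turns it into the case $n=1$, $\eta=1$, $k_1=\varepsilon_1=0$, $N=\lambda/4$. The initial and final actions defined in Ref. [5] are

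$$I_-=|b'(-\infty)|^2=\frac{2\nu(-\infty)}{\lambda},\qquad I_+=\frac12-|b'(+\infty)|^2=\frac{2K_1(+\infty)}{\lambda}.\tag{5}$$

## 3. Actions and phases far from the resonance

Put $\hat b=b+\sum_jS_j/(t-\varepsilon_j)$. For large $|t|$, Eqs. (2) give

$$i\frac{d\hat b}{dt}=\Big(t+\frac{2\eta\mathcal K}{t}\Big)\hat b+O(t^{-2}),\tag{6}$$

$$\Big(i\frac d{dt}-\varepsilon_j\Big)\Big(S_j-\frac{2\eta K_jb}{t}\Big)=\frac{2\eta}{t}\Big[(\nu-K_j)S_j-K_j\sum_{l\ne j}S_l-b^2S_j^*+\varepsilon_jK_jb\Big]+O(t^{-2}),\tag{7}$$

$$\frac d{dt}\Big(K_j-\frac{2\,\mathrm{Re}(b^*S_j)}{t}\Big)=\frac2t\,\mathrm{Im}\Big(\sum_{l\ne j}S_l^*S_j-\varepsilon_jb^*S_j\Big)+O(t^{-2}).\tag{8}$$

All $1/t$ terms in Eqs. (7) and (8), except $(\nu-K_j)S_j/t$, can be removed by a change of variables. Call the power of $b$ minus the power of $b^*$ in a monomial $m$ its charge $r$. If $r\neq0$, then $i\dot m=rtm+O(1)$, so $m/t$ is removed by a correction proportional to $m/t^2$. The remaining terms, with $l\ne j$, satisfy

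$$\Big(i\frac d{dt}-\varepsilon_j\Big)K_jS_l=(\varepsilon_l-\varepsilon_j)K_jS_l+\dots,\qquad i\frac d{dt}S_l^*S_j=(\varepsilon_j-\varepsilon_l)S_l^*S_j+\dots,$$

where the dots stand for monomials of charge $\pm1$. They are therefore removed by corrections of order $1/t$, followed by corrections of the first kind.

We thus obtain $\hat S_j=S_j+O(1/t)$ and $\hat K_j=K_j+O(1/t)$ such that

$$\frac{d\hat K_j}{dt}=O(t^{-2}),\qquad i\frac{d\hat S_j}{dt}=\Big[\varepsilon_j+\frac{2\eta(|\hat b|^2-\hat K_j)}{t}\Big]\hat S_j+O(t^{-2}).\tag{9}$$

All corrections and remainders are polynomials in the original variables. On bounded sets the change of variables is therefore invertible for large $|t|$, and the remainders have Lipschitz constants $O(t^{-2})$.

Now consider the variables

$$\hat K_j,\qquad \hat b\,e^{it^2/2+2i\eta\hat{\mathcal K}\ln|t|},\qquad \hat S_j\,e^{i\varepsilon_jt+2i\eta(|\hat b|^2-\hat K_j)\ln|t|}.$$

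They obey a system whose right-hand side and Lipschitz constant are $O(t^{-2}\ln^2|t|)$, which is integrable. Hence they have limits $K_j^\pm,\beta^\pm,s_j^\pm$ at $t\to\pm\infty$. By successive approximations, each set of limits at either end (with $K_j^\pm\ge|s_j^\pm|$ for bosons) belongs to exactly one solution.

With $\nu^\pm=|\beta^\pm|^2$ we have $\nu=\nu^\pm+O(1/t)$, $K_j=K_j^\pm+O(1/t)$ and

$$b=[\beta^\pm+o(1)]\,e^{-it^2/2-2i\eta\mathcal K^\pm\ln|t|},\qquad S_j=[s_j^\pm+o(1)]\,e^{-i\varepsilon_jt-2i\eta(\nu^\pm-K_j^\pm)\ln|t|}.\tag{10}$$

The numbers $\nu^\pm$ and $K_j^\pm$ are the asymptotic actions. Our task is to express the data labelled $+$ through those labelled $-$.

## 4. The auxiliary linear problem and the conserved transfer matrices

We use the Lax matrix of the Jaynes-Cummings-Gaudin model [13], in the manner of the isomonodromy method [14]. Consider

$$i\psi_t=\begin{pmatrix}z/2&b\\-\eta b^*&-z/2\end{pmatrix}\psi,\qquad i\psi_z=\begin{pmatrix}d/2&-f\\ \eta\bar f&-d/2\end{pmatrix}\psi,\tag{11}$$

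$$d=t-z+2\eta\sum_j\frac{K_j}{z-\varepsilon_j},\qquad f=b+\sum_j\frac{S_j}{z-\varepsilon_j},\qquad \bar f(z)=f(z^*)^*.\tag{12}$$

The compatibility conditions are $if_t=zf+db$, its conjugate, and $i(d_t-1)=2\eta(b\bar f-b^*f)$. These are exactly Eqs. (2).

Let $\mathcal U(z_2,z_1)$ be the propagator of the $z$-equation; its determinant is 1. We need one estimate, valid for any real $d\ne0$ and complex $f$ on a real interval $[z_1,z_2]$. Let $\sigma_3=\mathrm{diag}(1,-1)$, let $Q$ be the off-diagonal part of the second matrix in (11), and put

$$\psi=(1+G)\phi,\qquad G=\frac1d\begin{pmatrix}0&f\\ \eta\bar f&0\end{pmatrix}.$$

Since $[d\sigma_3/2,G]=-Q$ and $QG=-\eta|f|^2\sigma_3/d$, we get

$$i\phi_z=\Big[\Big(\frac d2-\frac{\eta|f|^2}{d}\Big)\sigma_3-(1+G)^{-1}(GQG+iG_z)\Big]\phi.$$

The diagonal term generates a unitary evolution. Gronwall's inequality then gives

$$\mathcal U(z_2,z_1)=\exp\Big[-i\sigma_3\int_{z_1}^{z_2}\Big(\frac d2-\frac{\eta|f|^2}{d}\Big)dz\Big]+O(\Delta),\tag{13}$$

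with an absolute constant, whenever

$$\Delta=\sup\Big|\frac fd\Big|+\int_{z_1}^{z_2}\Big(\Big|\Big(\frac fd\Big)_z\Big|+\frac{|f|^3}{d^2}\Big)dz\le\frac12.\tag{14}$$

Let $\gamma$ be a contour that follows the real axis and bypasses each pole $\varepsilon_j$ from above or from below. There are $2^n$ such contours. For real $z$, define

$$\Omega(z)=\frac{tz}2-\frac{z^2}4+\eta\sum_jK_j\ln|z-\varepsilon_j|+\eta\nu\ln|z-t|.\tag{15}$$

We call $e^{i\Omega(z_2)\sigma_3}\,\mathcal U(z_2,z_1)\,e^{-i\Omega(z_1)\sigma_3}$ the *reduced propagator*. At fixed $t$, Eq. (13) shows that it equals $1+O(1/Z)$ on any interval in $|z|\ge Z$. Hence the limit

$$T_\gamma=\lim_{Z\to\infty}e^{i\Omega(Z)\sigma_3}\,\mathcal U_\gamma(Z,-Z)\,e^{-i\Omega(-Z)\sigma_3}\tag{16}$$

exists.

This matrix does not depend on $t$. By compatibility, $\mathcal U_\gamma(Z,-Z)$ at times $t_1$ and $t_2$ differs only by the $t$-propagators at the end points $z=\pm Z$. One integration by parts shows that these equal $e^{-iz(t_2-t_1)\sigma_3/2}+O(1/Z)$. They are compensated by the change of $\Omega$, because $\Omega=tz/2-z^2/4+\eta N\ln|z|+O(1/z)$ and $N$ is conserved.

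We also note a symmetry. If $\psi(z)$ solves the $z$-equation, so does $(\eta\psi_2(z^*)^*,\ \psi_1(z^*)^*)$. Reflection of a contour in the real axis therefore acts on transfer matrices as

$$\begin{pmatrix}A&B\\C&D\end{pmatrix}\mapsto\begin{pmatrix}D^*&\eta C^*\\ \eta B^*&A^*\end{pmatrix}.\tag{17}$$

## 5. Two exactly solvable linear problems

At large $|t|$ the $z$-equation is nontrivial only near $z=t$ and near the poles. We now solve the corresponding local problems, using the expansions in Ref. [15].

**Linear crossing.** Take $d=-x$ and $f=b$, with $x$ as the independent variable. By Eq. (13), each solution behaves at $x\to\pm\infty$ as $\exp[-i\sigma_3(-x^2/4+\eta\nu\ln|x|)]v_\pm$. We write $v_+=Pv_-$. For $b\neq0$, one solution is

$$\psi_2=D_{i\eta\nu}(-e^{i\pi/4}x),\qquad \psi_1=\frac{\eta}{b^*}\Big(i\psi_2'-\frac x2\psi_2\Big).$$

On the ray $\arg\xi=\pi/4$ the parabolic cylinder function behaves as $D_\mu(\xi)\sim\xi^\mu e^{-\xi^2/4}$. On the ray $\arg\xi=-3\pi/4$ there is the additional term $-\sqrt{2\pi}\,e^{-i\pi\mu}\xi^{-\mu-1}e^{\xi^2/4}/\Gamma(-\mu)$. Thus

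$$v_-=\big(0,\ e^{-\pi\eta\nu/4}\big),\qquad v_+=\Big(\frac{\sqrt{2\pi}\,e^{i\pi/4}e^{\pi\eta\nu/4}\,b}{\Gamma(1-i\eta\nu)},\ e^{3\pi\eta\nu/4}\Big).$$

This gives the second column of $P$. The first follows because $P$ is invariant under (17):

$$P=e^{\pi\eta\nu}\begin{pmatrix}1&\zeta\\ \eta\zeta^*&1\end{pmatrix},\qquad \zeta(b)=\frac{\sqrt{2\pi}\,e^{i\pi/4}e^{-\pi\eta\nu/2}\,b}{\Gamma(1-i\eta\nu)}.\tag{18}$$

The formula holds trivially for $b=0$ as well.

**Simple pole.** Take $d=1+2\kappa/u$ and $f=S/u$, where $\kappa=\eta K$ and $u$ is the independent variable. Solutions behave at $u\to\pm\infty$ as $\exp[-i\sigma_3(u/2+\kappa\ln|u|)]v_\pm$. We write $v_+=Vv_-$ for continuation below $u=0$, and $v_+=Wv_-$ for continuation above it.

For $S\ne0$, direct substitution shows that

$$\psi=u^{-ik}e^{-iu/2}\Big(F(\xi),\ -\frac iS\big[\xi F'(\xi)+\alpha F(\xi)\big]\Big),\qquad \xi=iu,\tag{19}$$

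is a solution whenever $F$ satisfies Kummer's equation with parameters $\alpha=i(\kappa-k)$ and $c=1-2ik$. We take $\arg u=-\pi$ on the negative axis.

First choose the Tricomi function, for which $F\sim\xi^{-\alpha}$ in $|\arg\xi|<3\pi/2$. Then both $v_\pm$ are proportional to $(1,0)$, and $v_+=e^{\pi\kappa}v_-$. So $V_{11}=e^{\pi\kappa}$ and $V_{21}=0$. Since $\det V=1$, also $V_{22}=e^{-\pi\kappa}$.

Next choose $F={}_1F_1(\alpha;c;\xi)/\Gamma(c)$. On the imaginary axis, with principal branches,

$$F\sim\frac{(-\xi)^{-\alpha}}{\Gamma(c-\alpha)}+\frac{e^\xi\xi^{\alpha-c}}{\Gamma(\alpha)}.$$

It follows that

$$v_+=\Big(\frac{e^{-\pi(\kappa-k)/2}}{\Gamma(c-\alpha)},\ \frac{-ie^{-\pi(\kappa+k)/2}}{S\,\Gamma(\alpha)}\Big),\qquad v_-=e^{-\pi k}\Big(\frac{e^{\pi(\kappa-k)/2}}{\Gamma(c-\alpha)},\ \frac{-ie^{\pi(\kappa+k)/2}}{S\,\Gamma(\alpha)}\Big).$$

Therefore

$$V_{12}=-\frac{2iS\sinh[\pi(\kappa-k)]\,\Gamma(\alpha)}{\Gamma(c-\alpha)}=-\frac{2\pi S}{\Gamma(1-\alpha)\Gamma(c-\alpha)}.$$

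The matrix $W$ follows from (17). With $y=e^{-2\pi\eta K}$, the result is

$$V=e^{\pi\eta K}\begin{pmatrix}1&-w\\0&y\end{pmatrix},\qquad W=e^{\pi\eta K}\begin{pmatrix}y&0\\-\eta w^*&1\end{pmatrix},\tag{20}$$

$$w(K,S)=\frac{2\pi e^{-\pi\eta K}S}{\Gamma\big(1-i\eta(K+k)\big)\,\Gamma\big(1-i\eta(K-k)\big)}.\tag{21}$$

For $S=0$ the equation is diagonal and (20) is immediate. From $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ we find

$$1-\eta|\zeta|^2=e^{-2\pi\eta\nu},\qquad |w|^2=\eta\,(1+y^2-2y\cosh2\pi k).\tag{22}$$

In both problems, stopping at $x=\pm R$ or $u=\pm R$ instead of at infinity changes the transfer matrix by $O(1/R)$. By Eq. (13), this holds uniformly for bounded $b,K,S$.

## 6. The transfer matrices before and after the resonance

Fix a large $R$ and let $|t|\to\infty$. We split $\gamma$ into the segment $|z-t|\le R$, the semicircles $|z-\varepsilon_j|=R/|t|$, and the remaining real *outer intervals*.

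**Outer intervals.** Put $h=|z-t|$ and $\rho=\min_j|z-\varepsilon_j|$. Where $\rho\le|t|/3$, we have $h\ge|t|/2$ and $\rho\ge R/|t|$. Elsewhere $h\ge R$, and $\rho$ is comparable to $|t|+|z|$. Thus $\rho h\ge R/2$ throughout, and

$$d=(t-z)\Big[1+O\Big(\frac1{\rho h}\Big)\Big],\qquad f=b+O(\rho^{-1}),\qquad f_z=O(\rho^{-2}),\qquad d_z=O(1+\rho^{-2}).$$

Consequently, $f/d=O(1/R)$, the integrand in (14) is $O(h^{-2}+\rho^{-2}h^{-1})$, and

$$\frac d2-\frac{\eta|f|^2}{d}-\Omega_z=O(\rho^{-1}h^{-1}+\rho^{-2}h^{-1}).$$

Integrating separately over the two regions gives

$$\int\frac{dz}{h^2}=O\Big(\frac1R\Big),\qquad\int\frac{dz}{\rho^2h}=O\Big(\frac1R\Big),\qquad\int\frac{dz}{\rho h}=O\Big(\frac{\ln|t|}{|t|}\Big).$$

By Eq. (13), the reduced propagator of every outer interval is $1+O(1/R)+o(1)$. The constant in $O(1/R)$ does not depend on $t$.

**The segment.** With $x=z-t$, the $z$-equation differs from the linear crossing problem by $O(1/t)$. At the end points,

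$$\Omega=-\frac{x^2}4+\eta\nu\ln|x|+\chi_0+O(1/t),\qquad 2\chi_0=\frac{t^2}2+2\eta\mathcal K\ln|t|.$$

Conjugation by $e^{i\chi_0\sigma_3}$ replaces $b$ in (18) by $be^{2i\chi_0}$, which tends to $\beta^\pm$ by Eq. (10). The reduced propagator is therefore $P(\beta^\pm)+O(1/R)+o(1)$.

**The semicircles.** With $u=t(z-\varepsilon_j)$, the $z$-equation on $|u|=R$ differs from the simple pole problem by $O(1/t)$. At the end points, $\Omega=u/2+\eta K_j\ln|u|+\chi_j+O(1/t)$, where

$$2\chi_j=\varepsilon_jt+2\eta(\nu-K_j)\ln|t|+\varphi_j,\qquad \varphi_j=-\frac{\varepsilon_j^2}2+2\eta\sum_{l\ne j}K_l\ln|\varepsilon_j-\varepsilon_l|.\tag{23}$$

Conjugation replaces $S_j$ in (21) by $S_je^{2i\chi_j}$, which tends to $s_j^\pm e^{i\varphi_j^\pm}$. Here $\varphi_j^\pm$ is evaluated with the actions $K_l^\pm$.

For $t>0$ the local matrix is $V$ on the lower semicircle and $W$ on the upper one. For $t<0$ the map $z\mapsto u$ reverses the direction and exchanges the half-planes. The local matrices are then $W^{-1}$ and $V^{-1}$, respectively.

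It is natural now to encode the asymptotic data in the quantities

$$\zeta^\pm=\zeta(\beta^\pm),\qquad w_j^\pm=w\big(K_j^\pm,\ s_j^\pm e^{i\varphi_j^\pm}\big),\qquad y_j^\pm=e^{-2\pi\eta K_j^\pm}.\tag{24}$$

Let $P^\pm,V_j^\pm,W_j^\pm$ be the matrices (18) and (20) built from them. The segment lies to the right of all poles for $t\to+\infty$, and to the left for $t\to-\infty$. All factors are bounded, and $T_\gamma$ depends on neither $t$ nor $R$. Letting first $|t|\to\infty$ and then $R\to\infty$, we obtain the exact equality

$$T_\gamma=P^+X_n\cdots X_1=Y_n\cdots Y_1P^-.\tag{25}$$

Here $(X_j,Y_j)=(V_j^+,(W_j^-)^{-1})$ if $\gamma$ passes below $\varepsilon_j$, and $(X_j,Y_j)=(W_j^+,(V_j^-)^{-1})$ if it passes above.

## 7. Exact connection formulas

The $2^n$ equations (25) can be solved one channel at a time. For $0\le j\le n$ put

$$P_j=Y_j\cdots Y_1P^-(X_j\cdots X_1)^{-1}=(Y_n\cdots Y_{j+1})^{-1}P^+X_n\cdots X_{j+1}.$$

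The first expression depends only on how $\gamma$ passes the first $j$ poles. The second depends only on how it passes the others. Hence $P_j$ does not depend on $\gamma$ at all. We have $P_0=P^-$, $P_n=P^+$, $\det P_j=1$ and

$$P_jV_j^+=(W_j^-)^{-1}P_{j-1},\qquad P_jW_j^+=(V_j^-)^{-1}P_{j-1}.\tag{26}$$

Suppose that $P_{j-1}$ has the matrix form (18), with parameters $\nu_{j-1}$ and $\zeta_{j-1}$. This is true for $j=1$. The inverses in (26) are

$$(W_j^-)^{-1}=e^{\pi\eta K_j^-}\begin{pmatrix}1&0\\ \eta w_j^{-*}&y_j^-\end{pmatrix},\qquad (V_j^-)^{-1}=e^{\pi\eta K_j^-}\begin{pmatrix}y_j^-&w_j^-\\0&1\end{pmatrix}.$$

The first column of the first relation (26), together with the second column of the second relation, gives

$$P_j=e^{\pi\eta(\nu_{j-1}+K_j^--K_j^+)}\begin{pmatrix}1&y_j^-\zeta_{j-1}+w_j^-\\ \eta\,(y_j^-\zeta_{j-1}+w_j^-)^*&1\end{pmatrix}.$$

So $P_j$ again has the form (18), and the induction continues. The condition $\det P_j=1$ fixes $K_j^+$. The upper right entry of the first relation then fixes $w_j^+$.

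We have proved the main result of the paper. *For every $n$, either sign of $\eta$, any $\varepsilon_1<\dots<\varepsilon_n$ and every solution of Eqs. (2), define*

$$\zeta_0=\zeta^-,\qquad \zeta_j=y_j^-\zeta_{j-1}+w_j^-,\qquad \nu_j=-\frac{\eta}{2\pi}\ln\big(1-\eta|\zeta_j|^2\big).\tag{27}$$

*Then the final actions are*

$$\nu^+=\nu_n,\qquad K_j^+=K_j^-+\nu_{j-1}-\nu_j,\tag{28}$$

*and the final amplitudes $\beta^+$ and $s_j^+$, including their phases, follow through Eq. (24) from*

$$\zeta^+=\zeta_n,\qquad w_j^+=y_j^+\zeta_j-\zeta_{j-1}.\tag{29}$$

The recurrence is linear, so the final number of molecules is given by a single interference formula:

$$e^{-2\pi\eta\nu^+}=1-\eta\,\Big|\,\zeta^-\prod_{l=1}^ny_l^-+\sum_{j=1}^nw_j^-\prod_{l>j}y_l^-\Big|^2.\tag{30}$$

The lengths of its $n+1$ terms are fixed by the initial actions through (22). The level spacings affect only their directions, through the phases (23).

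## 8. Change in the adiabatic invariants

In the first three applications we consider bosons. For a channel with $k_j=0$, Eq. (22) gives $w_j^-=(1-y_j^-)e^{i\theta_j}$ with real $\theta_j$. The recurrence (27) then implies

$$1-|\zeta_j|^2=y_j^-\Big[(1-y_j^-)\,|e^{i\theta_j}-\zeta_{j-1}|^2+1-|\zeta_{j-1}|^2\Big].\tag{31}$$

**The two-mode model.** By Eq. (10), the angle $q=2\arg a'-\arg b'$ of the problem (4) behaves at $t\to-\infty$ as

$$q=q_-+t^2/2+\lambda(1-3I_-)\ln|t|+o(1).$$

Combining Eqs. (5), (28) and (31), we find for all $\lambda$, $I_-$ and $q_-$

$$I_+=\frac1{\pi\lambda}\ln\left\{1+\Big(1-e^{-\pi\lambda(1/2-I_-)}\Big)\Big|e^{\pi\lambda I_-/2}-e^{i\Phi}\sqrt{e^{\pi\lambda I_-}-1}\Big|^2\right\},\tag{32}$$

$$\Phi=q_--\frac\pi4+2\arg\Gamma\Big(1+\frac{i\lambda(1-2I_-)}4\Big)-\arg\Gamma\Big(1+\frac{i\lambda I_-}2\Big).$$

For the all-atomic initial state, $I_-=0$, the phase drops out:

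$$I_+=\frac{\ln\big(2-e^{-\pi\lambda/2}\big)}{\pi\lambda}.\tag{33}$$

**The largest possible yield.** Let there be no molecules initially, and let $n$, $k_j$ and $\varepsilon_j$ be arbitrary. By Eq. (22), $|w_j^-|\le1-y_j^-$, with equality only for $k_j=0$. The sum in (30) is therefore bounded by a telescoping sum:

$$|\zeta_n|\le\sum_j(1-y_j^-)\prod_{l>j}y_l^-=1-e^{-2\pi N}.$$

Hence the unconverted population obeys

$$N-\nu^+\ge\frac1{2\pi}\ln\big(2-e^{-2\pi N}\big).\tag{34}$$

Equality holds if and only if all $k_j=0$ and all nonzero $w_j^-$ have the same argument. By Section 3, the incoming phases can be chosen freely. So when all $k_j=0$, the bound is attained for every spectrum and every distribution of the atoms over the channels.

For $N=\lambda/4$, the bound (34) is the two-mode value (33). Thus no multichannel Bose system converts more atoms than the two-mode one, and a suitable choice of phases cancels the effect of dispersion completely.

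**Slow sweeps.** Let all $k_j=0$. Write $K_0^-=\nu^-$ and $\theta_0=\arg\zeta^-$, and let $K_{\min}=\min_{0\le j\le n}K_j^->0$. Equations (22) and (27) give

$$|\zeta_j-e^{i\theta_j}|\le2e^{-2\pi K_{\min}},\qquad j=0,\dots,n.$$

Substituting this into (31), we obtain $\nu_j=K_j^--J_j$, where $J_0=0$ and

$$J_j=\frac1{2\pi}\ln\Big[4\sin^2\frac{\theta_j-\theta_{j-1}}2+O\big(e^{-2\pi K_{\min}}\big)\Big].\tag{35}$$

The constant in the remainder is absolute. Therefore

$$K_j^+=K_{j-1}^-+J_j-J_{j-1},\qquad \nu^+=K_n^--J_n.\tag{36}$$

A slow sweep thus shifts the actions cyclically by one channel and adds $n$ jumps. Each jump has the log-sine form known from separatrix crossing theory [2-4]. Its pseudophase, usually treated as a random variable, is here an explicit function of the initial data. If the initial phases are independent and uniform, the leading terms of the $J_j$ are independent, with mean 0 and variance $1/12$.

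For $n\ge2$ the formula for $\nu^+$ uses only the last two channels, so it also holds when $\nu^-=0$. For generic phases, a slow sweep therefore converts only the population of the highest channel, up to a term of order one. For aligned phases, by (34), it converts almost all the atoms.

**Phase averages and Fermi gases.** Let $\ell_0,\dots,\ell_n$ be the lengths of the terms in (30). For either statistics and any sweep rate, averaging over independent uniform initial phases gives

$$\big\langle e^{-2\pi\eta\nu^+}\big\rangle=1-\eta\sum_{j=0}^n\ell_j^2.\tag{37}$$

For fermions whose channels are initially either full or empty, $K_j^-=\pm k_j$, all $w_j^-$ vanish. Then

$$e^{2\pi\nu^+}-1=e^{4\pi\mathcal K^-}\big(e^{2\pi\nu^-}-1\big),\tag{38}$$

whatever the dispersion.

## 9. Comparison with earlier results

The formula of Sokhoyan *et al.* (Eq. (71) of Ref. [5]) is

$$I_+\approx\frac12\sqrt{{}_2F_1\Big(1,2;1.385;-\frac{\lambda^2}2\Big)}-\frac{1-e^{-\pi\lambda}}4\sqrt{{}_2F_1\Big(1,2;1.2767;-\frac{\lambda^2}{2.75}\Big)}.\tag{39}$$

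At small $\lambda$, the exact result (33) expands as $1/2-\pi\lambda/4+\pi^2\lambda^2/8+O(\lambda^3)$. Formula (39) reproduces the first two terms, but its $\lambda^2$ coefficient is too small by $1/5.54\approx0.18$. At $\lambda=0.2$, summing a few terms of the series by hand gives $0.3776$, against the exact value $0.3799$. So the formula as printed exceeds its quoted error.

At large $\lambda$, Eq. (33) differs from the law $\ln2/(\pi\lambda)$ of Ref. [4] only by exponentially small terms. The $\lambda^{-3}\ln\lambda$ correction in Eq. (72) of Ref. [5] is therefore an artifact of the fit.

Equation (33) itself is equivalent to the large-particle-number limit of the quantum solution [7,8]. Here it is derived directly for the nonlinear equations. The idea that the channels act one after another is also present in Ref. [8], at the level of probabilities of number states. Those probabilities do not contain the interference in (30), on which the bound (34) and the jumps (35) depend.

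For a single channel, Eqs. (22) and (30) give

$$e^{2\pi\eta K^+}=y^-+2e^{2\pi\eta\nu^-}\Big[\cosh2\pi k-y^--\eta\,\mathrm{Re}\big(\zeta^-w^{-*}\big)\Big].\tag{40}$$

For $\eta=-1$ this is the first connection formula in Theorem B of Gamayun and Lisovyy [10], up to the convention for the phase. Their parameters are $a=2k$, $\varepsilon=2N$ and $\omega=K-N/3$. We therefore regard the case $n=1$, including Eq. (32), as essentially contained in the theory of the fourth Painlevé equation [9,10]. The new content of Eqs. (27)-(29) is the case $n\ge2$.

The closest result for several degrees of freedom is that of Sinitsyn [12]. For $n$ coupled second Painlevé equations he obtains connection formulas by a WKB argument and tests them numerically. They are built on the recurrence

$$C_0=1,\qquad C_j=p_jC_{j-1}+(1-p_j)e^{2i\Phi_j},$$

with logarithms of the level spacings in the phases $\Phi_j$. The priority for a recurrence of this form belongs to that work. It coincides with (27) in the special case $\eta=1$, $k_j=0$, $|\zeta_0|\to1$, that is, for an infinitely large initial molecular action, as expected for a near-critical limit.

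Equations (27)-(29) hold for the full conversion model. They allow any depletion of the molecular mode, any $k_j$, both statistics and all sweep rates. They also cover the start from atoms, $\zeta_0=0$, which lies at the opposite extreme from $|\zeta_0|\to1$.

## 10. Conclusion

We have studied the mean-field conversion between a molecular condensate and $n$ atom-pair channels under a linear sweep. We showed that every solution has well-defined incoming and outgoing actions and phases. Calculating the conserved transfer matrices of an auxiliary linear problem in the two limits, we reduced the whole passage through the resonances to the linear recurrence (27). The resulting connection formulas contain no approximation and no fitted constant.

For the two-mode model they replace the fitted expression of Ref. [5] by the exact formula (33), and they cover all initial states. For several channels they give the interference formula (30), the sharp bound (34) on the molecular yield, and the separatrix-crossing law (35)-(36).

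The derivation requires a linear sweep, a common coupling constant, a single type of statistics, and the absence of elastic collision terms. We make no claim when these conditions are relaxed. Since Eqs. (2) also describe chirped three-wave mixing with a shared wave and the classical inhomogeneous Tavis-Cummings model, the results apply to those systems as well.
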